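# The saturation numbers of Hamilton cycles and perfect matchings in hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{sat}(n,k,\ell)$ be the least number of edges in an $n$-vertex $k$-uniform hypergraph that has no Hamilton $\ell$-cycle but acquires one whenever an edge is added. We prove the conjecture of Ruciński and Żak that $\operatorname{sat}(n,k,\ell)=\Theta(n^\ell)$ for all $1\le \ell<k$. We also solve the case $\ell=0$ of perfect matchings: the saturation number is $\Theta(n)$ for every $k\ge3$, although it is $\Theta(n^{3/2})$ for graphs. Finally, for tight cycles in 3-uniform hypergraphs we obtain the sharp asymptotics $\operatorname{sat}(n,3,2)=n^2/4+O(n)$.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph, which we identify with its edge set. Let $0\le\ell<k$, and let $n$ be divisible by $k-\ell$. A *Hamilton $\ell$-cycle* is given by a cyclic ordering of the $n$ vertices. Its edges are the intervals of length $k$ that start at positions divisible by $k-\ell$. For $\ell=k-1$ the cycle is called *tight*, and for $\ell=0$ it is a perfect matching.

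A $k$-graph is *saturated* if it has no Hamilton $\ell$-cycle, but adding any missing edge creates one. We write $\operatorname{sat}(n,k,\ell)$ for the least size of a saturated $k$-graph on $n$ vertices. Throughout, $k$ and $\ell$ are fixed, and $n$ is large and divisible by $k-\ell$.

### Previous results

For graphs, $\operatorname{sat}(n,2,1)=\lceil 3n/2\rceil$ for large $n$, by work of Bondy [1] and of Clark, Entringer and Shapiro [2, 3]. The hypergraph problem goes back to Katona and Kierstead [6, 7]. Żak [13] proved that $\operatorname{sat}(n,k,k-1)=\Theta(n^{k-1})$.

Ruciński and Żak [8] observed that $\operatorname{sat}(n,k,\ell)=\Omega(n^\ell)$ and conjectured that this is the right order for all $1\le\ell<k$. They proved the conjecture for

- $\ell=1$ and $\ell\ge0.8k$ in [8];
- $\ell=k/2$ in [10];
- $(k-1)/3\le\ell<(k-1)/2$ in [11];
- all $\ell>k/2$ in [12], where they also state their intention to treat $\ell<k/2$ separately.

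These results leave the cases $2\le\ell<(k-1)/3$ and $\ell=(k-1)/2\ge2$. There the best upper bounds were $O(n^{(k+\ell)/2})$ [9] and, in the first range, $O(n^{k-2\ell-1})$ [11].

For perfect matchings in graphs, a structure theorem of Mader gives $\operatorname{sat}(n,2,0)=\Theta(n^{3/2})$; see [12]. The order of $\operatorname{sat}(n,k,0)$ for $k\ge3$ is described in [12] as widely open.

### New results

**Theorem 1.** For all $2\le\ell<k$, we have $\operatorname{sat}(n,k,\ell)=\Theta(n^\ell)$.

Together with the case $\ell=1$ from [8], this proves the Ruciński–Żak conjecture. One construction covers all $\ell\ge2$, and it uses none of the earlier cases.

**Theorem 2.** For all $k\ge3$, we have $\operatorname{sat}(n,k,0)=\Theta(n)$.

The order of magnitude is therefore known for every pair $(k,\ell)$:
$$
\operatorname{sat}(n,k,\ell)=\Theta\big(n^{\max\{1,\ell\}}\big)\qquad\text{unless }(k,\ell)=(2,0).
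$$

**Theorem 3.** $\operatorname{sat}(n,3,2)=n^2/4+O(n)$.

To our knowledge, the leading constant was not previously known for any pair $(k,\ell)$ with $k\ge3$.

### Tools

All three upper bounds use the following observation, which also underlies the constructions of Ruciński and Żak.

**Lemma 4.** Let $H_0$ be an $n$-vertex $k$-graph with no Hamilton $\ell$-cycle. Call a $k$-set $e$ *closing* if $H_0+e$ has a Hamilton $\ell$-cycle. Then $\operatorname{sat}(n,k,\ell)$ is at most the number of $k$-sets that are not closing.

*Proof.* A maximal $H\supseteq H_0$ with no Hamilton $\ell$-cycle is saturated and contains no closing set. ∎

We use two published results about graphs.

**Fact A** (Sekanina; Karaganis [5]). For any distinct vertices $x,y$ of a finite connected graph, the vertices can be listed, starting at $x$ and ending at $y$, so that consecutive vertices are at distance at most 3.

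**Fact B** ([8, Corollary 2.6], based on [1, 3]). For every large $m$ there is a maximally non-Hamiltonian graph on $m$ vertices with maximum degree at most 5.

The next three sections are independent, and each has its own notation.

## 2. Proof of Theorem 1

Fix $2\le\ell<k$ and put $d=k-\ell$.

We recall the lower bound. In a saturated $H$, every $k$-set contains an $\ell$-subset of an edge. Hence $|H|\binom k\ell\binom{n-\ell}{k-\ell}\ge\binom nk$, and so $|H|=\Omega(n^\ell)$.

For the upper bound we build a $k$-graph with three kinds of edges. A sparse *sea* can cover whatever remains after a short path has been removed, except for one vertex $\omega$. This vertex can be covered only inside a *room*. Each room is joined to the sea by several *corridors*. Any two corridors of the same room cross, so no cycle can both enter and leave a room. A typical new edge joins two different rooms, and this removes the obstruction.

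The rooms are a variant of the hypergraph $H_2$ of Ruciński and Żak [11, 12]. The crossing corridors and the vertex $\omega$ replace their estimates of path lengths.

### 2.1. Paths

An *$\ell$-path* is a sequence $v_1,\dots,v_s$ of distinct vertices with $s\ge k$ and $s\equiv\ell\pmod d$. Its edges are the sets $\{v_{jd+1},\dots,v_{jd+k}\}$ for $0\le j\le (s-k)/d$. Its *ends* are its first $\ell$ and its last $\ell$ vertices, in order. The reverse of an $\ell$-path is an $\ell$-path. Two $\ell$-paths can be glued along a common end, provided no other vertex is repeated.

Two distinct $k$-sets are *adjacent* if they share at least $\ell$ vertices. Two edges of an $\ell$-path are adjacent exactly when they are consecutive.

In a Hamilton $\ell$-cycle, each edge meets its two neighbours in different $\ell$-sets. The edges containing a given vertex are consecutive, and there are at most $k$ of them.

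### 2.2. The construction

**A template.** Put $q=2k+2$. Take disjoint $\ell$-paths $P_1,\dots,P_q$, each of a fixed order at least $2k+q$. For each pair $a\ne b$, identify one vertex of $P_a$ with one vertex of $P_b$. Use each vertex at most once, and use no vertex of a first or last edge. Let $T$ be the resulting vertex set, and let $h=|T|$.

The first $\ell$ vertices of $P_a$ form its *entrance*, and the last $\ell$ form its *door*. Choose maps $\rho:T\to\{0,\dots,h-1\}$ and $c:T\to\{0,\dots,h\}$ such that:

- distinct vertices have the same value of $\rho$ exactly when they lie in the same entrance;
- $c$ is zero on the doors, and takes distinct nonzero values on the other vertices.

**Vertices and blocks.** Set
$$
K=3h+20k^3,\qquad M=2h+7k,\qquad D=3k(M+1),\qquad m=\lfloor (n-1)/K\rfloor .
$$
We assume that $n$ is so large that $m>2D+K$. The vertex set is
$$
V=\{0,1,\dots,n-2\}\cup\{\omega\}.
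$$
For $0\le i<m$, the *block* $B_i$ consists of the integer vertices congruent to $i$ modulo $m$. Each block has $K$ or $K+1$ vertices. For a set $S$ containing an integer vertex, let $\beta(S)$ be the least $i$ with $S\cap B_i\ne\emptyset$.

**The sea.** A set of integer vertices is *short* if its largest and smallest elements differ by at most $D$. The sea consists of all short $k$-sets.

**The corridors.** For $0\le i<m$ and $u\in T$, put
$$
\varphi_i(u)=3m\rho(u)+c(u)+i .
$$
These values are less than $3mh\le n-1$, so they are vertices. Moreover,
$$
|\varphi_i(u)-\varphi_j(u')|>m\qquad\text{whenever }\rho(u)\ne\rho(u'). \tag{1}
$$
Since $c$ is injective on each entrance, each $\varphi_i$ is injective. The *corridor* $P_a^i$ is the $\ell$-path $\varphi_i(P_a)$, with the corresponding entrance and door.

**Lemma 5.**

1. For $a\ne b$, the corridors $P_a^i$ and $P_b^i$ share exactly one vertex. This vertex is not in the first or last edge of either.
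2. Any two different corridors share fewer than $\ell$ vertices. If $i\ne j$ and $a\ne b$, then $P_a^i$ and $P_b^j$ are disjoint.
3. Every vertex lies in at most $\ell$ corridors.
4. The only short $\ell$-subset of a corridor is its entrance. The only $\ell$-subset of a corridor that is contained in a block is its door. The door of $P_a^i$ lies in $B_i$.

*Proof.* Part 1 holds in the template. It gives part 2 when $i=j$, because $\ell\ge2$.

Suppose that $i\ne j$ and $\varphi_i(u)=\varphi_j(u')$, where $u\in P_a$ and $u'\in P_b$. Then $u\ne u'$, so by (1) these vertices lie in the same entrance. Thus $a=b$. Two different translates of an $\ell$-set share fewer than $\ell$ elements, and part 2 follows.

For part 3, by (1) the vertex $\varphi_i(u)$ determines $\rho(u)$. If this value belongs to an entrance, there are at most $\ell$ choices of $u$, each determining $i$ and the path. Otherwise $u$ and $i$ are determined, and $u$ lies on at most $2\le\ell$ paths.

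Part 4 follows from (1), the congruence $\varphi_i(u)\equiv c(u)+i\pmod m$, and the inequalities $h\le D<m$. ∎

Call an $\ell$-set *reserved* if it is short, or if it lies in an edge of a corridor and is not the door of that corridor. No reserved set contains $\omega$. By Lemma 5(4) and the inequality $m>D$,
$$
\text{no reserved set is contained in a block.} \tag{2}
$$

Two distinct vertices are *linked* if they lie in a common reserved set. Since $m>2D$, short sets link a vertex to at most one vertex of each block. Corridor edges link it to at most $2\ell(k-1)$ vertices in all. Hence
$$
\text{each vertex is linked to at most }2k^2\text{ vertices of any one block.} \tag{3}
$$

**The rooms.** The *room* $R_i$ consists of all $k$-sets $f\subseteq V$ such that
$$
\beta(f)=i,\qquad |f\setminus B_i|\le\ell-1,\qquad f\text{ contains no reserved set}.
$$

Let $H_0$ be the union of the sea, the corridors and the rooms.

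### 2.3. The obstruction

**Lemma 6.** $H_0$ has no Hamilton $\ell$-cycle.

*Proof.* Every $\ell$-subset $L$ of an edge of $R_i$ is unreserved and meets $B_i$, so $\beta(L)=i$. Together with Lemma 5(2) and (4), this gives two facts.

- (a) An edge of $H_0$ adjacent to an edge of $R_i$ either lies in $R_i$ or is the last edge of some corridor $P_a^i$.
- (b) Let $g$ be an edge of a corridor other than its first edge. Then $g$ is adjacent only to its neighbours in that corridor and, if $g$ is the last edge, to room edges that meet $g$ exactly in the door.

Suppose that $C$ is a Hamilton $\ell$-cycle in $H_0$. Only room edges contain $\omega$, so $C$ has an edge in some room $R_i$. Every edge of $R_i$ meets $B_i$, so $C$ has at most $k(K+1)$ edges in $R_i$.

Take a maximal run of consecutive edges of $C$ in $R_i$. As $n$ is large, the edges just before and just after the run are distinct. By (a), they are the last edges of corridors $P_a^i$ and $P_b^i$ with $a\ne b$.

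Follow $C$ away from the run through the last edge $g$ of $P_a^i$. The next edge is not a room edge, since otherwise both neighbours of $g$ would meet it in the door. By (b), $C$ must follow $P_a^i$ all the way to its first edge. The same holds for $P_b^i$.

Let $v$ be the common vertex of these two corridors. The edges of $C$ containing $v$ are consecutive. They include an edge of $P_a^i$, but neither its first nor its last edge. So they all belong to $P_a^i$. But an edge of $P_b^i$ also contains $v$, a contradiction. ∎

### 2.4. Closing sets

Let $\Gamma$ be the graph on $V$ in which two vertices are joined if they are linked or lie in the same block. Its maximum degree is bounded in terms of $k$.

As in [8], only $O(n^\ell)$ of the $k$-sets induce at most $\ell$ components in $\Gamma$. Indeed, once one vertex of each component is chosen, all the other vertices lie within distance $k$ of the chosen ones. By Lemmas 4 and 6, the next lemma therefore completes the proof of Theorem 1.

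**Lemma 7.** If $e$ is a $k$-set and $\Gamma[e]$ has at least $\ell+1$ components, then $e$ is closing.

*Proof.* **Step 1: ordering $e$.** We order $e$ so that its first $\ell$ vertices $L$ and its last $\ell$ vertices $L'$ are unreserved and satisfy $\beta(L)\ne\beta(L')$. Note that a set meeting two components of $\Gamma[e]$ is unreserved.

Let $i=\beta(e)$, and let $X$ be the component of $\Gamma[e]$ containing $e\cap B_i$. Form $L$ by taking one vertex from each of $\ell$ other components. Then $L$ is unreserved and misses $B_i$.

If $k<2\ell$, let $L'$ consist of $e\setminus L$ and any $2\ell-k$ vertices of $L$. It contains $X$ and meets another component.

If $k\ge2\ell$, choose any $\ell$-set $L'\subseteq e\setminus L$ that meets $B_i$. Suppose that $L'$ is reserved. Then $L'\subseteq X$, and by (2) some $u\in L'$ lies outside $B_i$. Exchange $u$ with a vertex of $L$. Now both sets meet at least two components, $L'$ still meets $B_i$, and $L$ still misses $B_i$.

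In all cases $|L\cap L'|=\max\{0,2\ell-k\}$, so $e$ has an ordering that begins with $L$ and ends with $L'$. We have $\beta(L')=i$ and $j:=\beta(L)>i$.

**Step 2: choosing corridors.** A vertex lies in at most two of $P_1^i,\dots,P_q^i$. As $q=2k+2$, at least two of these corridors avoid $e$. The same holds with $j$ in place of $i$. So we can choose $P_a^i$ and $P_b^j$ avoiding $e$, with $a\ne b$. They are disjoint by Lemma 5(2).

**Step 3: crossing the rooms.** Fix $t$ with $2k\le t<3k$ and $d\mid t+\ell$. Let $O$ be the door of $P_a^i$. Greedily choose distinct vertices $w_1,\dots,w_t\in B_i$ outside $e$ and the two corridors, so that none is linked to another or to a vertex of $L'\cup O$. This is possible by (3), since at each step at most
$$
k+2h+3k+5k\cdot2k^2<K
$$
vertices of $B_i$ are excluded. If $\omega\notin e$, replace $w_k$ by $\omega$. Consider the $\ell$-path
$$
L',\ w_1,\dots,w_t,\ O,
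$$
where $L'$ is ordered as in $e$, and $O$ is ordered as in the reverse of $P_a^i$.

We check that each edge $f$ of this path lies in $R_i$. If $f$ contains the inserted vertex $\omega$, then $f\subseteq\{w_1,\dots,w_{2k-1}\}$, so $|f\setminus B_i|=1\le\ell-1$. Otherwise $f\setminus B_i\subseteq L'\setminus B_i$, which has at most $\ell-1$ elements. In both cases $\beta(f)=i$.

A reserved subset of $f$ cannot contain any $w_r$. Since $f$ does not meet both $L'$ and $O$, such a subset would equal $L'$ or $O$. Neither is reserved, so $f\in R_i$.

In the same way, but without inserting $\omega$, join the other end $L$ of $e$ to the door of $P_b^j$ by a path in $R_j$. Its new vertices lie in $B_j$, so they differ from those just used.

Gluing the two corridors, the two room paths and $e$ gives an $\ell$-path $\Pi$ in $H_0+e$. It contains $\omega$, it has at most $2h+7k=M$ vertices, and both its ends are entrances.

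**Step 4: returning through the sea.** Let $x$ be the last vertex of $\Pi$, and let $y$ be the first. Put $U=(V\setminus V(\Pi))\cup\{x,y\}$. This is a set of integers, and in increasing order its consecutive elements differ by at most $M+1$.

Apply Fact A to the graph path given by this order. We obtain a listing of $U$ from $x$ to $y$ in which consecutive terms differ by at most $3(M+1)$. Extend the listing so that it begins with the last $\ell$ vertices of $\Pi$ and finishes with the first $\ell$ vertices of $\Pi$.

Vertices of one entrance differ by at most $h$, so any $k$ consecutive terms of the extended sequence form a short set. The sequence has length $n-|V(\Pi)|+2\ell\equiv\ell\pmod d$. It is therefore an $\ell$-path in the sea, and together with $\Pi$ it forms a Hamilton $\ell$-cycle. ∎

## 3. Proof of Theorem 2

Let $k\ge3$ and $k\mid n$.

### 3.1. Lower bound

Let $H$ be saturated. If every vertex has degree at least $k$, then $|H|\ge n$.

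Otherwise, let $v$ have degree at most $k-1$. Choose a $(k-1)$-set $S$ that avoids $v$ and meets every edge containing $v$. For $u\notin S\cup\{v\}$, no matching that uses $S\cup\{u\}$ can cover $v$. So adding $S\cup\{u\}$ cannot create a perfect matching, and this set is already an edge. Hence $|H|\ge n-k$.

### 3.2. Upper bound

Partition the vertex set into a single vertex $z$, a set $W$, and *blocks* of size $k(k-1)$, where
$$
2k\le|W|<2k+k(k-1).
$$
In each block, *mark* $k-1$ or $k$ vertices, whichever of these numbers is even. Call a subset of a block *even* or *odd* according to its number of marked vertices.

The edges of $H_0$ are:

- all $k$-subsets of a block, and all $k$-subsets of $W$;
- the sets $Q\cup\{w\}$, where $Q$ is an even $(k-1)$-subset of a block and $w\in W$;
- the sets $Q\cup\{z\}$, where $Q$ is an odd $(k-1)$-subset of a block.

**Lemma 8.** $H_0$ has no perfect matching.

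*Proof.* A perfect matching would contain an edge $Q\cup\{z\}$, where $Q$ is an odd subset of a block $B$. It would partition $B\setminus Q$ into $a$ sets of size $k$ and $b$ even sets of size $k-1$. Then
$$
ak+b(k-1)=(k-1)^2 .
$$
Thus $k-1$ divides $a$, and $a<k-1$, so $a=0$. Hence $B\setminus Q$ is even. This is impossible, since $B$ is even and $Q$ is odd. ∎

Consider a partition of a subset of a block into $k$-sets and $(k-1)$-sets. Its *type* is the number of odd $(k-1)$-sets in it.

**Lemma 9.** Let $T$ be a $t$-subset of a block $B$, and consider partitions of $B\setminus T$ into $k-1-t$ sets of size $k$ and $t$ sets of size $k-1$.

1. If $1\le t\le k-2$, there are such partitions of both types 0 and 1.
2. If $t=k-1$, there is such a partition of type 0 or of type 1.

*Proof.* The sizes add up correctly, because $(k-1-t)k+t(k-1)=k(k-1)-t$. So it suffices to distribute the marked vertices.

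In case 1 there is at least one part of each size, and $B\setminus T$ has between 1 and $k$ marked vertices. For type 0, put them all in one $k$-set. For type 1, put one of them in a $(k-1)$-set and the rest in one $k$-set.

In case 2 there are $k-1$ parts, each of size $k-1\ge2$, and at most $k\le2(k-1)$ marked vertices. Distribute the marked vertices two to a part, with at most one part receiving a single one. ∎

**Lemma 10.** Every $k$-set $e$ that meets at least two blocks is closing.

*Proof.* For each block $B$ meeting $e$, we choose a partition of $B\setminus e$ from Lemma 9.

If $z\in e$, then $e$ has at most $k-2$ vertices in each block, and we take all partitions of type 0.

Suppose that $z\notin e$. Since $2(k-1)>k$, at most one block contains $k-1$ vertices of $e$. All other blocks meeting $e$ allow both types, and there is at least one such block. So we can take exactly one partition of type 1 and the rest of type 0. Add $z$ to the unique odd $(k-1)$-set.

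In either case there are at most $k$ even $(k-1)$-sets in the chosen partitions. Complete them to edges with distinct vertices of $W\setminus e$. Partition each block that misses $e$ into $k$-sets. The vertices not covered by these edges or by $e$ lie in $W$, and their number is divisible by $k$. Partitioning them into $k$-sets gives a perfect matching of $H_0+e$. ∎

There are $O(n)$ blocks, and the blocks and $W$ have bounded size. So only $O(n)$ of the $k$-sets meet at most one block. Theorem 2 now follows from Lemmas 4, 8 and 10. ∎

## 4. Proof of Theorem 3

### 4.1. Lower bound

Let $H$ be a 3-graph that is saturated for tight Hamilton cycles. Its *tight components* are the classes of edges under the equivalence relation generated by sharing a pair. A tight component with $r$ edges covers at most $2r+1$ pairs.

Call a tight component *large* if it has at least $n-1$ edges. Let $b$ be the number of edges in large components, and put $s=|H|-b$. Let $J$ be the graph of pairs that are not covered by a large component.

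If $e\notin H$, the other $n-1$ edges of a Hamilton cycle in $H+e$ lie in one large component and cover two pairs of $e$. So every triple containing two edges of $J$ belongs to $H$. Such a triple lies in no large component. Hence
$$
3s\ge\sum_v\binom{\deg_J(v)}2\ge\sum_v(\deg_J(v)-1)=2|J|-n .
$$
It follows that
$$
\binom n2\le\Big(2+\frac1{n-1}\Big)b+\frac{3s+n}2\le\Big(2+\frac1{n-1}\Big)|H|+\frac n2 .
$$
This gives $|H|\ge (n-1)(n-2)/4$.

### 4.2. The construction

We first pass from cycles to paths by attaching pendant vertices, in the spirit of [4].

**Lemma 11.** For every large $m$ there is an $m$-vertex graph $G$ with $O(m)$ edges and $O(m)$ triangles, which has no Hamilton path but acquires one whenever an edge is added.

*Proof.* Take $F$ on $m-3$ vertices from Fact B, and fix a vertex $v$ of $F$. Add a vertex $v'$ with the same neighbours as $v$, and attach a pendant vertex to each of $v$ and $v'$. Call the result $G_0$.

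A Hamilton path of $G_0$ would give a Hamilton cycle of $F$, so there is none. If $x,y\in V(F)\setminus\{v\}$ are nonadjacent, a Hamilton cycle of $F+xy$ gives a Hamilton path of $G_0+xy$.

Let $G\supseteq G_0$ be maximal with no Hamilton path. Then $G$ consists of $F-v$ and four further vertices. Since $F$ has bounded degree, both estimates follow. ∎

Put $m=\lfloor n/2\rfloor-8$. Form a graph $\Gamma$ from $G$ by adding eight vertices $A,B,C,D,S_1,\dots,S_4$, the edge $CD$, and all edges incident with some $S_i$.

The graph $\Gamma$ is not Hamiltonian. Indeed, deleting the $S_i$ from a Hamilton cycle would leave at most four paths. But $A$, $B$ and $CD$ need one path each, and $G$ needs at least two.

Replace each vertex of $\Gamma$ by a pair of vertices, called a *block* and denoted by the same letter. If $n$ is odd, add one more vertex $\omega$. For a vertex $x$ in a block, let $x'$ be the other vertex of that block.

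The blocks coming from $G$, and their vertices, are *ordinary*. The other eight blocks are *special*. Order the blocks linearly, with the special ones first. The edges of $H_0$ are:

- **(E1)** all triples in $X\cup Y$, for $XY\in E(\Gamma)$;
- **(E2)** $X\cup\{y\}$, where $X$ is a block and $y$ lies in an ordinary block later than $X$;
- **(E3)** $\{a,b,y\}$, where $a\in A$, $b\in B$ and $y$ is ordinary;
- **(E4)** if $n$ is odd, $X\cup\{\omega\}$ for every block $X$, and $\{c,d,\omega\}$ for $c\in C$ and $d\in D$.

There are $2\binom m2+O(n)$ edges of kind (E2) and $O(n)$ others. So $|H_0|=n^2/4+O(n)$.

### 4.3. The obstruction

**Lemma 12.** $H_0$ has no tight Hamilton cycle.

*Proof.* Suppose that it has one.

**Removing $\omega$.** If $n$ is odd, the cycle has a segment $p,q,\omega,r,s$. The pairs that form an edge with $\omega$ make up a complete graph on $C\cup D$ together with isolated edges. They include $pq$, $qr$ and $rs$, so $\{p,q,r,s\}=C\cup D$. By (E1), deleting $\omega$ leaves a tight Hamilton cycle of $H_0-\omega$. We may therefore assume that $n$ is even.

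**Edges of kind (E3).** Call an edge *absorbing* if it consists of two vertices of $A\cup B$ and one ordinary vertex. By inspection of (E1)–(E3), a pair lying in both an absorbing edge and a non-absorbing edge must be $A$ or $B$.

The cycle has at most six absorbing edges, since each vertex of $A\cup B$ lies in three of its edges. A maximal run of absorbing edges is thus a tight path, and its two distinct end pairs must be $A$ and $B$. All its other vertices are ordinary, and each of its edges has exactly one ordinary vertex. So, up to reversal, the run is
$$
a',\,a,\,y,\,b,\,b' \tag{4}
$$
with $a\in A$, $b\in B$ and $y$ ordinary. The positions of $A$ and $B$ on the cycle determine this run. Hence the cycle has at most one edge of kind (E3), namely the middle edge of (4). Every other edge of the cycle contains a block.

**Blocks are consecutive.** Call a vertex $v$ *single* if it is not next to $v'$ on the cycle. If the run (4) occurs, then $y$ is single and its two neighbours are not.

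Suppose that $v$ is any other single vertex. The edge centred at $v$ contains a block, so the neighbours of $v$ form a block $\{u,u'\}$. Then $u$ and $u'$ are single. Neither is $y$, because they have the single neighbour $v$. The same argument, applied to $u$ and to $u'$, shows that both are next to $v'$. So the cycle has length four, a contradiction.

Thus there is at most one single vertex. But $v$ is single exactly when $v'$ is, so there is none.

The cycle is therefore a cyclic sequence of blocks. Two consecutive blocks $X,Y$ give edges $X\cup\{y\}$ and $Y\cup\{x\}$ with $x\in X$ and $y\in Y$. At most one of these is of kind (E2), so the other is of kind (E1), and $XY\in E(\Gamma)$. This gives a Hamilton cycle in $\Gamma$, a contradiction. ∎

### 4.4. Closing triples

Call a triple *spread* if it meets two distinct ordinary blocks that are nonadjacent in $G$. If a triple is not spread, the ordinary blocks that it meets form a clique of size at most three in $G$, possibly empty. By Lemma 11, only $O(n)$ triples are not spread. So, by Lemmas 4 and 12, the next lemma gives
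$$
\operatorname{sat}(n,3,2)\le|H_0|+O(n)=n^2/4+O(n),
$$
and completes the proof of Theorem 3.

**Lemma 13.** Every spread triple $e\notin H_0$ is closing.

*Proof.* We build tight paths by joining blocks. In $H_0$ we may join

- two blocks that are adjacent in $\Gamma$, directly;
- $A$ and $B$, through any ordinary vertex, as in (4);
- $C$ and $D$, through $\omega$.

These junctions work for either order of the vertices within each block. We shall also use one junction containing $e$, and we order its two blocks as it requires. A *string* is a sequence of blocks joined in these ways. Any three consecutive vertices of a string lie in one junction, so they form an edge of $H_0+e$.

It suffices to cover the vertices outside $S_1\cup\dots\cup S_4$ by at most four disjoint strings. The $S_i$ are adjacent in $\Gamma$ to all other blocks, so they then join the strings into a tight Hamilton cycle.

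We always join $C$ to $D$. We do so through $\omega$ if $n$ is odd and $\omega\notin e$, and directly otherwise.

**Case 1: $e$ meets exactly two blocks.** These blocks $X,Y$ are ordinary and nonadjacent. We may write $e=\{x,\omega,y\}$ or $e=\{x,y,y'\}$, with $x\in X$ and $y\in Y$.

In the first case, $x',x,\omega,y,y'$ is a junction. In the second, $X$ precedes $Y$ because $e\notin H_0$, so $x',x,y,y'$ is a junction.

A Hamilton path of $G+XY$ must use the edge $XY$. With the new junction it gives one string covering all ordinary blocks. The other three strings are $A$, $B$ and $CD$.

**Case 2: $e=\{x,y,z\}$ meets three blocks $X\ni x$, $Y\ni y$ and $Z\ni z$.** At least two of them are ordinary. Choose the names so that $Y$ is the latest of the three and $Z$ is ordinary. Then $Y$ is ordinary too, and by (E2)
$$
x',\,x,\,y,\,z,\,z'
$$
is a junction between $X$ and $Z$. We use this junction, and we join $A$ to $B$ through $y'$. This covers both vertices of $Y$.

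We need the following observation.

$(*)$ If $Y$ and $Z$ are nonadjacent in $G$, then $G-Y$ can be partitioned into at most two paths, one of which ends at $Z$.

To see this, delete $Y$ from a Hamilton path of $G+YZ$.

*Suppose that $X$ is special.* Since $e$ is spread, $(*)$ applies. Together with $AB$ and $CD$, it gives at most four strings, one of which ends at $Z$. If $X\in\{A,B,C,D\}$, then $X$ is an end of another string, and the new junction merges the two. If $X=S_i$, place $S_i$ next to $Z$ when closing the cycle, and use the new junction there.

*Suppose that $X$ is ordinary.* It suffices to partition $(G+XZ)-Y$ into at most two paths, one of which uses the edge $XZ$. With $AB$ and $CD$ this gives at most four strings.

If $XZ\notin E(G)$, delete $Y$ from a Hamilton path of $G+XZ$.

If $XZ\in E(G)$, then, since $e$ is spread, we may assume by symmetry that $YZ\notin E(G)$. Take the paths given by $(*)$. If they already use $XZ$, we are done. Otherwise add the edge $XZ$. If $X$ and $Z$ were on the same path, delete the edge at $X$ that led along that path towards $Z$. If $X$ was an interior vertex of the other path, delete one of its two edges on that path. If $X$ was an end of the other path, delete nothing. In each case we obtain at most two paths, one of which uses $XZ$. ∎
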